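\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\tr}{\mathrm{tr}}

\title{{\rm On arcs of lines with Desarguesian projections}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=17pt

\begin{abstract}
Let $\X$ be an arc of $n\geqslant q+k$ lines of $\PG(2k-1,q)$. A theorem of Ball, Gamboa and Lavrauw states that $\X$ lies in a Desarguesian spread whenever it has $k+1$ lines such that the projection from any $k-2$ of them does. We give a short proof, which rests on one observation about products of $2\times 2$ matrices. The proof reveals that the statement needs an exception, namely $k=3$, $n=q+3$ and $q\geqslant 4$ even, and we give a counterexample for each such $q$. For all other parameters the theorem is proved under its original hypotheses.
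\end{abstract}

\maketitle

\section{Introduction}

An $(n,q^{2k},n-k+1)_{q^2}$ {\em MDS code} is a set of $q^{2k}$ words of $\F_{q^2}^n$, no two of which agree in $k$ positions. Suppose that such a code is closed under addition and under multiplication by $\F_q$. Its geometric counterpart is then an {\em arc of lines}, a set $\X$ of $n$ lines of $\PG(2k-1,q)$, any $k$ of which span the space. The code is equivalent to an $\F_{q^2}$-linear code precisely when $\X$ lies in a Desarguesian spread. This property passes from an arc to its projections, and one would like to know when it passes back.

For arcs of $(h-1)$-spaces of $\PG(3h-1,q)$ of size $q^h+1$, or close to it, the question was studied in \cite{CTW1985,PV2013} for $q$ odd and in \cite{RV2015,Thas2019} for $q$ even. The main theorem of Ball, Gamboa and Lavrauw \cite[Theorem 13]{BGL} concerns much smaller arcs of lines. It states that an arc of $n\geqslant q+k$ lines lies in a Desarguesian spread, provided that the projections from all the $(k-2)$-subsets of some $k+1$ of its lines do. Their argument eliminates variables from equations in the entries of certain matrices when $k=3$, and reduces larger $k$ to this case. Adriaensen and Ball \cite{AB2023}, working with linearised polynomials, obtained related results for longer codes. For lines, they need three projections if $k=3$ and $n\geqslant 2q+3$, and two suitable projections if $k\geqslant4$ and $n>q+k$.

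Here we give a proof which needs no elimination and treats all $k$ together up to a final count. It shows that if $\X$ is not in a Desarguesian spread, then all but one of its lines come from an arc of points of $\PG(k-1,q)$. Such an arc has at most $q+k-1$ points, so only the case of equality is left to examine.

That case cannot be dismissed, and {\em the theorem as stated in \cite{BGL} is false when $k=3$, $n=q+3$ and $q\geqslant4$ is even}. We prove it for all other parameters in Theorem~\ref{main}, and disprove it for each of these in Theorem~\ref{example}. The applications made in \cite{BGL} have $q=3$, or $q=4$ and $n\geqslant 11$, so the exception does not affect them.

The coordinates and the choice of projections below are those of \cite{BGL}. Lemma~\ref{spread} is standard; compare \cite[Lemma 12]{BGL}, the standard form in \cite{AB2023}, and the linearity test in \cite{AH2026}. The bound and the parity argument for arcs of points go back to Bose \cite{Bose1947} and Bush \cite{Bush1952}, and are proved where they are used. The simplification comes from Lemma~\ref{products}.

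\section{Arcs of lines and Desarguesian spreads}

Let $U=\F_q^2$ and let $V=U^k$ be the vector space underlying $\PG(2k-1,q)$. We identify $\F_q$ with the scalar $2\times2$ matrices. For $2\times 2$ matrices $A_1,\ldots,A_k$, at least one of them invertible, define the line
$$
[A_1:\cdots:A_k]=\{(A_1u,\ldots,A_ku)\ |\ u\in U\}.
$$
Let $\ell_1,\ldots,\ell_k$ be the $k$ summands of $V$ and let $\ell_0=[1:\cdots:1]$.

A point $P=(p_1:\cdots:p_k)$ of $\PG(k-1,q)$ gives a line $\ell_P=[p_1:\cdots:p_k]$. Regard $(u_1,\ldots,u_k)\in V$ as the $k\times 2$ matrix whose rows are the $u_i$. Then $\ell_{P_1}+\cdots+\ell_{P_r}$ consists of the matrices with both columns in $\langle P_1,\ldots,P_r\rangle$. In particular, $\{\ell_P\ |\ P\in\Y\}$ is an arc of lines if and only if $\Y$ is an arc of points. An arc of $q+2$ points of $\PG(2,q)$ is called a {\em hyperoval}.

The {\em projection} of an arc $\X$ from a subset $\mathcal T$ is the image of $\X\setminus\mathcal T$ in $V/\langle\mathcal T\rangle$. A {\em Desarguesian spread} is the set of one-dimensional subspaces for an $\F_{q^2}$-vector space structure on $V$ which extends the given structure over $\F_q$. Equivalently, it is the set of lines invariant under a linear map $J$ of $V$ whose minimal polynomial is an irreducible quadratic.

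By a {\em quadratic field} we mean an $\F_q$-algebra of $2\times2$ matrices which is a field of order $q^2$. A quadratic field $K$ is spanned by $1$ and any of its non-scalar elements, so two distinct quadratic fields meet in $\F_q$. Moreover, $K$ is its own centraliser, since $U$ has dimension one over $K$.

\begin{lemma}\label{spread}
Let $\X$ consist of $\ell_0,\ell_1,\ldots,\ell_k$ and some lines $[1:A_2:\cdots:A_k]$. Then $\X$ is contained in a Desarguesian spread if and only if a single quadratic field contains all the matrices $A_i$ of all these lines.
\end{lemma}

\begin{proof}
A linear map $J$ leaves each of $\ell_0,\ldots,\ell_k$ invariant if and only if $J=\mathrm{diag}(D,\ldots,D)$ for some $2\times 2$ matrix $D$. Its minimal polynomial is an irreducible quadratic if and only if $\F_q[D]$ is a quadratic field. In that case it leaves $[1:A_2:\cdots:A_k]$ invariant if and only if every $A_i$ commutes with $D$, that is, lies in $\F_q[D]$.
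\end{proof}

\section{Projections onto Desarguesian spreads}

The following lemma says that the quotient of elements of two distinct quadratic fields is rarely in a prescribed third one.

\begin{lemma}\label{products}
Let $K$, $L$ and $M$ be quadratic fields with $K\neq L$. Consider a set of pairs $(A,B)\in K^*\times L^*$, each satisfying $BA^{-1}\in M$, in which some $A$ is non-scalar and some $B$ is non-scalar. Then
\begin{enumerate}
\item[(i)] in each pair, $A$ is scalar if and only if $B$ is scalar;
\item[(ii)] the non-scalar matrices $A$ are scalar multiples of one another.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B=RA$ with $R\in M$. If $M=K$ then every $B$ is in $K\cap L=\F_q$, and if $M=L$ then every $A$ is. Hence $K$, $L$ and $M$ are distinct. If one of $A$, $B$, $R$ is scalar then the other two lie in the intersection of two of these fields, so all three are scalar. This proves (i).

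Let $B=RA$ and $B'=R'A'$ come from two non-scalar pairs. Since $R\notin K$, the sum $K+RK$ is direct, so $1,A,R,RA$ are linearly independent. Write $A'=a+bA$ and $R'=c+dR$, with $a,b,c,d\in\F_q$ and $d\neq0$. Then
$$
B'=ac+bcA+adR+bdRA
$$
belongs to $L=\langle 1,RA\rangle$. Thus $ad=0$, and $A'=bA$.
\end{proof}

This is all we need for the main theorem.

\begin{theorem}\label{main}
Let $\X$ be an arc of $n\geqslant q+k$ lines of $\PG(2k-1,q)$, where $k\geqslant2$. Suppose that $\mathcal S$ is a set of $k+1$ lines of $\X$, and that for each $(k-2)$-subset of $\mathcal S$ the projection of $\X$ from that subset lies in a Desarguesian spread of $\PG(3,q)$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\X$ is contained in a Desarguesian spread.
\item[(b)] $k=3$, $q\geqslant4$ is even, $n=q+3$ and, in suitable coordinates, $\X$ consists of the lines $\ell_P$, for $P$ in a hyperoval of $\PG(2,q)$, and one further line.
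\end{enumerate}
\end{theorem}

\begin{proof}
For $k=2$ the hypothesis is (a), so let $k\geqslant3$. The space is the direct sum of any $k$ lines of $\X$, and every other line of $\X$ projects bijectively onto each summand. We can therefore choose coordinates in which $\mathcal S=\{\ell_0,\ldots,\ell_k\}$, and then each line $m$ of $\X'=\X\setminus\{\ell_1,\ldots,\ell_k\}$ has the form
$$
m=[1:A_2(m):\cdots:A_k(m)]
$$
with all $A_i(m)$ invertible. Each function $A_i$ is injective on $\X'$. Indeed, if $A_i(m)=A_i(m')=A$ with $m\neq m'$, then $m$, $m'$ and the $k-2$ summands $\ell_s$, $s\neq1,i$, all lie in the subspace $u_i=Au_1$. Since $|\X'|\geqslant q$, each $A_i$ takes a non-scalar value.

For distinct $i,j\in\{2,\ldots,k\}$, consider the maps which send $(u_1,\ldots,u_k)$ to
$$
(u_1,u_i),\qquad (u_i,u_j),\qquad (u_i-u_1,u_j-u_1).
$$
The kernel of each is spanned by $k-2$ lines of $\mathcal S$, and each sends the other three lines of $\mathcal S$ to $[1:0]$, $[0:1]$ and $[1:1]$. By the hypothesis and Lemma~\ref{spread}, there are quadratic fields $K_i$, $M_{ij}$ and $N_{ij}$ such that
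$$
A_i\in K_i,\qquad A_jA_i^{-1}\in M_{ij},\qquad (A_j-1)(A_i-1)^{-1}\in N_{ij}.
$$
The first two hold on $\X'$. The third holds on $\X'\setminus\{\ell_0\}$, where $A_i-1$ and $A_j-1$ are non-zero elements of $K_i$ and $K_j$, by injectivity. If $K_2=\cdots=K_k$ then (a) follows from Lemma~\ref{spread}. So suppose that $K_i\neq K_j$.

Apply Lemma~\ref{products}(ii) to the pairs $(A_i,A_j)$ and to the pairs $(A_i-1,A_j-1)$. If $A$ and $A'$ are non-scalar values of $A_i$, we obtain
$$
A'=\lambda A\qquad\mathrm{and}\qquad A'-1=\mu(A-1)
$$
for some $\lambda,\mu\in\F_q$. As $1$ and $A$ are independent, $\lambda=\mu=1$. Hence $A_i$ is non-scalar at exactly one line $m_*$. By Lemma~\ref{products}(i) the same is true, with the same line, of $A_j$, and then of every $A_s$, because $K_s$ differs from $K_i$ or from $K_j$. Therefore
$$
\X=\{\ell_P\ |\ P\in\Y\}\cup\{m_*\},
$$
where $\Y$ is an arc of $n-1\geqslant q+k-1$ points of $\PG(k-1,q)$.

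It remains to count. The $q+1$ hyperplanes through $k-2$ points of $\Y$ cover $\Y$, and each contains at most one more of its points. So $n=q+k$, and
\begin{equation}\label{full}
\mbox{no hyperplane meets $\Y$ in exactly $k-2$ points.}
\end{equation}

If $k=3$ then $\Y$ is a hyperoval. By (\ref{full}), the lines through a point off $\Y$ split $\Y$ into pairs, so $q$ is even. Also $q\neq2$, since $\mathrm{GL}(2,2)$ has only one subgroup of order $3$, whereas $K_i\neq K_j$. This is (b).

If $k\geqslant4$, take a non-zero $v\in m_*$. The two columns of $v$, together with $k-4$ chosen points of $\Y$, lie in a subspace of $\PG(k-1,q)$ of codimension two. One of the $q+1$ hyperplanes through this subspace contains two of the other $q+3$ points of $\Y$. By (\ref{full}), it contains $k-1$ points $P_1,\ldots,P_{k-1}$ of $\Y$, and these span it. Then $v\in\ell_{P_1}+\cdots+\ell_{P_{k-1}}$, so these $k-1$ lines and $m_*$ do not span $V$, a contradiction.
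\end{proof}

To pass to codes, call two $\F_q$-linear codes in $\F_{q^2}^n$ {\em equivalent} if they differ by a permutation of the positions and an $\F_q$-linear bijection in each position. The {\em projection} of a code from a position consists of the codewords which vanish there, with that position deleted. We use the dictionary in \cite[Section 3]{AB2023}: equivalence classes of $\F_q$-linear $(n,q^{2k},n-k+1)_{q^2}$ MDS codes correspond to projective equivalence classes of arcs of $n$ lines of $\PG(2k-1,q)$, projections correspond to projections, and a code is equivalent to an $\F_{q^2}$-linear code if and only if its arc lies in a Desarguesian spread. We obtain the corrected form of \cite[Theorem 14]{BGL}.

\begin{theorem}\label{codes}
Let $C$ be an $\F_q$-linear $(n,q^{2k},n-k+1)_{q^2}$ MDS code with $k\geqslant3$ and $n\geqslant q+k$. If $k=3$ and $q\geqslant4$ is even, assume that $n\geqslant q+4$. If the projections of $C$ from $k+1$ positions are equivalent to $\F_{q^2}$-linear codes, then so is $C$.
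\end{theorem}

\begin{proof}
Let $\mathcal S$ be the set of lines given by these positions. To project from $k-2$ lines of $\mathcal S$, project first from one of them. The result lies in a Desarguesian spread, and the rest of the projection is a quotient by an $\F_{q^2}$-subspace, which preserves this property. So Theorem~\ref{main} applies.
\end{proof}

\section{The exceptional case in even characteristic}

This section plays no part in the proof above. It shows that the exception in Theorems~\ref{main} and~\ref{codes} is needed. The idea is to make the singular matrices in a three-dimensional space of $2\times2$ matrices correspond to a dual conic of lines missing a hyperoval. Such a conic exists because the external lines of a regular hyperoval form, dually, one of Denniston's maximal arcs \cite{Denniston1969}, but we verify the example directly.

\begin{theorem}\label{example}
For every even $q\geqslant4$ there is an arc of $q+3$ lines of $\PG(5,q)$ which is not contained in a Desarguesian spread, although its projections from $q+2$ of its lines are.
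\end{theorem}

\begin{proof}
Let $\tr$ be the trace from $\F_q$ to $\F_2$, and recall that $\tr(t^2+t)=0$. Since $q\geqslant4$, there are distinct $\gamma,\epsilon\in\F_q$ of trace $1$. Define
$$
A=\begin{pmatrix}\gamma&\epsilon\\ \epsilon&1+\gamma\end{pmatrix},\qquad
B=\begin{pmatrix}0&\gamma\\ \gamma&1\end{pmatrix}.
$$
Let $\Y$ be the hyperoval formed by a conic and its nucleus,
$$
\Y=\{(1:t:t^2)\ |\ t\in\F_q\}\cup\{(0:0:1),(0:1:0)\},
$$
and let $\X$ consist of $m=[1:A:B]$ and the lines $\ell_P$, $P\in\Y$. These include $\ell_0,\ldots,\ell_3$. The off-diagonal entries of $AB-BA$ are $\gamma+\epsilon\neq0$, so by Lemma~\ref{spread} no Desarguesian spread contains $\X$.

We claim that $x+yA+zB$ is invertible whenever the line $xX_1+yX_2+zX_3=0$ meets $\Y$. Its determinant is
$$
\Delta=x^2+xy+xz+\gamma yz+\gamma^2z^2+(\gamma^2+\gamma+\epsilon^2)y^2.
$$
If $y=0$ then $\Delta=x^2+xz+\gamma^2z^2$, which is non-zero since $\tr(\gamma^2)=1$. Otherwise scale so that $y=1$. Either $z=0$ or $x=t+zt^2$ for some $t$, and in both cases $\tr(xz)=0$. Now
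$$
\Delta=xz+(x^2+x)+(\gamma^2z^2+\gamma z)+(\gamma^2+\gamma)+\epsilon^2
$$
has trace $1$, which proves the claim.

For distinct $P,Q\in\Y$, the subspace $\ell_P+\ell_Q$ is given by $xu_1+yu_2+zu_3=0$, where $x,y,z$ are the coefficients of the line $PQ$. By the claim, $m$ is skew to it. Thus $\X$ is an arc.

Finally, let $P\in\Y$ and let $f,g$ be independent linear forms vanishing at $P$. The projection from $\ell_P$ is given by $(f,g)$. It sends $\ell_Q$ to $[f(Q):g(Q)]$ and $m$ to $[1:D]$, where $D=g(1,A,B)f(1,A,B)^{-1}$. The claim, applied to $g-\lambda f$, shows that $D-\lambda$ is invertible for all $\lambda\in\F_q$. So the minimal polynomial of $D$ is an irreducible quadratic, and $\mathrm{diag}(D,D)$ leaves all the projected lines invariant.
\end{proof}

The smallest example is an arc of seven lines of $\PG(5,4)$, where $\gamma$ and $\epsilon$ are the two elements of $\F_4\setminus\F_2$. It gives a $(7,16^3,5)_{16}$ code.

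The example also locates the gap in the proof of \cite[Theorem 13]{BGL}. A quantity $z_2$ is attached there to each line, and it vanishes when $A_3A_2^{-1}$ is scalar. The proof shows that $z_2$ is not always zero, and then uses for all lines a relation which requires $z_2\neq0$. In the arc above, $z_2$ is non-zero only at $m$.

\section{Conclusions and further work}

Theorems~\ref{main} and~\ref{example} determine exactly the parameters for which the statement of Ball, Gamboa and Lavrauw holds. It would be interesting to know which hyperovals can occur in (b) for an arc which does not satisfy (a).

The method also applies to $k=3$ with only three projections. Suppose that $n\geqslant q+3$ and that the projections from $\ell_1,\ell_2,\ell_3$ lie in Desarguesian spreads, and let $\ell_0$ be any other line of the arc. If $K_2\neq K_3$, one application of Lemma~\ref{products} leaves at most $2(q-1)$ values for $A_2$, so $n\leqslant 2q+1$. Hence three projections suffice when $n\geqslant 2q+2$, which is one less than the bound for lines in \cite[Theorem 1.1]{AB2023}.

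For arcs of $(h-1)$-spaces with $h\geqslant3$, a field of order $q^h$ is no longer spanned by $1$ and one other element, so a substitute for Lemma~\ref{products} would be needed.

\end{document}
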